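\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\Eb}{E_{\mathrm{bend}}}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The critical energy of moving breathers in a bent DNA model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, in the Peyrard--Bishop chain with dipole--dipole interaction, a small-amplitude breather meets a weak bend as a particle of constant mass meets a potential barrier. The barrier and the threshold between reflection and transmission are found in closed form. For a parabola of curvature $\kappa$ and a breather of width $1/\e$, the critical energy is $\frac14JC\kappa\e^2[\log(1/\e)+O(1)]$, where $C$ and $J$ are the stacking and dipole couplings. We also prove that a stronger bend can split the breather.
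\end{abstract}

\section{Introduction}

A nonlinear lattice can sustain localized oscillations, known as discrete breathers \cite{MA}. A suitable push sets some of them in motion, and they then carry energy along the lattice \cite{CAT}.

In the Peyrard--Bishop model of DNA \cite{PB}, these oscillations represent local openings of the base pairs. That model is insensitive to the shape of the molecule. The shape enters when the dipole--dipole forces between base pairs are included.

Cuevas, Palmero, Archilla and Romero \cite{CPAR} simulated such a chain bent into a parabola. They found that a breather rebounds below a critical energy and crosses the bend above it, that this energy grows with the curvature, and that the breather keeps a constant effective mass. Later simulations used realistic dipole strengths \cite{real} and found trapping in related wedge models \cite{Larsen,CK}. Cuevas and Kevrekidis \cite{CK} fitted the barrier with Gaussians and asked for theoretical estimates of the transitions. We know of no proof of the barrier picture for these chains, and of no formula for the critical energy of the parabola.

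The closest rigorous work concerns the nonlinear Schr\"odinger (NLS) equation, which describes small wave packets in homogeneous chains \cite{BCP,GM}. Newton's law is known for NLS solitons in smooth potentials \cite{BJ,FGJS,BM}. A weak point impurity $q\delta(x)$ produces a $\sech^2$ potential, as is familiar from perturbation theory \cite{CM}; see \cite{FPM} for breathers. Holmer and Zworski \cite{HZ} proved this for exact soliton data, up to times of order $|q|^{-1/2}\log(1/|q|)$. Holmer, Marzuola and Zworski \cite{HMZ} proved that a strong impurity splits a fast soliton. These results do not apply directly to the bent chain. Its perturbation is nonlocal, varies on the lattice scale and, for the parabola, is not summable. Moreover, a slow collision lasts much longer than the usual time of validity of the NLS approximation.

In this paper we prove the barrier picture for the lattice equations of \cite{CPAR} at small amplitude. We obtain the mass, the barrier and a sharp threshold. For the parabola the threshold is asymptotically proportional to the curvature. It contains a logarithm of the breather width, caused by the interaction between the two arms.

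A second result concerns the limits of this picture. A single parameter $b$ measures the strength of the bend relative to the breather. The picture holds for small $b$, whereas for large $b$ comparable fractions of the energy can be reflected and transmitted.

\section{The model}

We take the dimensionless equations of \cite{CPAR} on an infinite chain:
\begin{equation}\label{model}
\ddot u_n+e^{-u_n}-e^{-2u_n}+C(2u_n-u_{n+1}-u_{n-1})
+J\sum_{i\ne n}\frac{u_i}{|\vec r_n-\vec r_i|^3}=0 .
\end{equation}
Here $u_n$ is the stretching of the base pair located at $\vec r_n$, $J>0$, and $|\vec r_{n+1}-\vec r_n|=1$. The shape enters only through
\[
D_{ni}=|\vec r_n-\vec r_i|^{-3}-|n-i|^{-3},\qquad D_{nn}=0 .
\]
By the triangle inequality, $D_{ni}\ge0$. We consider two kinds of shape and assign a strength $\Gamma$ to each. The small parameter $\e$ will be the inverse width of the breather.
\begin{itemize}
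\item[(a)] Any bend with $0<\sum_{n,i}D_{ni}<\infty$, such as a wedge. We put $\Gamma=\sum_{n,i}D_{ni}$.
\item[(b)] The parabola $y=\kappa x^2/2$, with $\kappa>0$ fixed and $\vec r_0$ at the vertex. We put $\Gamma=\frac\kappa2\log(1/\e)$.
\end{itemize}

Let $\omega_0^2=1+2\zeta(3)J$ and $\tau=\omega_0t$. Then (\ref{model}) becomes
\begin{equation}\label{scaled}
u_{\tau\tau}+\Omega^2u=\alpha u^2+\beta u^3+O(u^4),\qquad
\Omega^2=1+c\e^2\cL,\qquad \cL=-\Delta_\e+W .
\end{equation}
The constants are $c=C/\omega_0^2$, $\alpha=3/(2\omega_0^2)$ and $\beta=-7/(6\omega_0^2)$. The operators are $(\Delta_\e u)_n=\e^{-2}(u_{n+1}-2u_n+u_{n-1})$ and
\begin{equation}\label{W}
W=W_0+\frac{J}{C\e^2}D,\qquad
(W_0u)_n=\frac{J}{C\e^2}\sum_{i\ne n}\frac{u_i-u_n}{|n-i|^3}.
\end{equation}
An isolated oscillator ($\Omega=1$) of small amplitude $\rho$ has frequency $1-\gamma\rho^2+\dots$, where \cite[\S28]{LL}
\begin{equation}\label{gamma}
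\gamma=\tfrac38\beta+\tfrac5{12}\alpha^2=\tfrac12+O(J).
\end{equation}

\section{Moving breathers and parameter values}

We identify a sequence $(\varphi_n)\in\ell^2$ with the function $\varphi(x)$ that has Fourier support in $[-\pi/\e,\pi/\e]$ and satisfies $\varphi(\e n)=\varphi_n$. These functions form a space $\cH$, on which
\[
\langle\varphi,\chi\rangle=\int\bar\varphi\chi\,dx=\e\sum_n\bar\varphi_n\chi_n .
\]
We write $\|\cdot\|_s$ for the norm of $H^s(\mathbb R)$, and $O_s(\rho)$ for a term whose norm is $O(\rho)$. The size of $W$ is measured by
\[
\|W\|=\sup\{|\langle\varphi,W\chi\rangle|:\ \varphi,\chi\in\cH,\ \|\varphi\|_1=\|\chi\|_1=1\}.
\]

For $\varphi\in H^1$, let $I\varphi\in\cH$ have the same values at the sites. Let $Q=\sech x$ and $Q_X=\sech(x-X)$. Poisson summation gives
\begin{equation}\label{interp}
\|I\varphi\|_1\lesssim\|\varphi\|_1,\qquad
\|I\varphi-\varphi\|_0\lesssim\e\|\varphi\|_1,\qquad
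IQ_X=Q_X+O_s(\e^2)
\end{equation}
for every $s$. The last estimate also holds for derivatives of $Q_X$. The sitewise product is $I(\varphi\chi)$, so $(\cH,\|\cdot\|_1)$ is an algebra, uniformly in $\e$. On $\cH$ we also have Bernstein's inequality $\|\varphi\|_{s+1}\lesssim\e^{-1}\|\varphi\|_s$.

The state of the chain, the slow time and the momentum are
\[
\Psi=\frac{u+iu_\tau}{a\e},\qquad T=\frac{c\e^2\tau}{2},\qquad
\mathcal P(\Psi)=\Im\langle\Psi,\Psi'\rangle ,
\]
where $a=\sqrt{c/\gamma}=\sqrt{2C}\,(1+O(J))$. A breather is a state close to $e^{i\theta}Q_X$. It has amplitude $a\e$, is centred at the site $X/\e$, and moves with velocity $v=\e^{-1}dX/dt$.

We fix $0<C<3/4$, which places the second harmonic above the phonon band. This range contains the choice $C=0.24$ of \cite{CPAR}. The coupling $J$ is small, and the control parameter is
\begin{equation}\label{b}
b=\frac{J\Gamma}{C\e}.
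\end{equation}
Implied constants may depend on $C$, on the shape and on the constant $R$ below, but not on $\e$.

\section{Analytical results}

\subsection{Reflection, transmission and splitting}

Define
\begin{equation}\label{barrier}
M=2\e,\qquad
\Eb(X)=\frac{JC\e^2}{2}\sum_{n,i}D_{ni}Q_X(\e n)Q_X(\e i),\qquad
E_c=\max\Eb .
\end{equation}
To leading order, $\Eb$ is the extra dipole energy due to the bend, averaged over one oscillation. It is positive for every shape other than a straight line.

\begin{theorem}\label{threshold}
Fix a shape of kind (a) or (b), and $R\ge1$. There is $b_0>0$ such that the following holds whenever $\sqrt\e\le b\le b_0$. Put $Y=b^{-1/16}$ and suppose that
\[
\|\Psi(0)-Q_{X_0}\|_1\le R\sqrt b,\qquad -Y\le X_0\le-1,\qquad
P_0:=\mathcal P(\Psi(0))\ge\sqrt b/R .
\]
Let $v_0=C\e P_0/2$ and $E=\frac12Mv_0^2+\Eb(X_0)$. Then for $0\le T\le b^{-5/8}$ there are $C^1$ functions $X,\theta$ with
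\begin{equation}\label{energy}
\|\Psi-e^{i\theta}Q_X\|_1\lesssim\sqrt b,\qquad
\left|\tfrac12Mv^2+\Eb(X)-E\right|\lesssim b^{1/8}E_c .
\end{equation}
Within this time:
\begin{itemize}
\item[(i)] if $E\ge(1+b^{1/9})E_c$, the breather crosses the bend without turning and reaches $X=Y$;
\item[(ii)] if $E\le(1-b^{1/9})E_c$, it turns before the top of the barrier and reaches $X=-Y$ moving to the left.
\end{itemize}
As $\e\to0$, uniformly in $X$,
\begin{equation}\label{sech}
\Eb(X)=\tfrac12JC\e^2\,\Gamma\,[\sech^2X+o(1)] .
\end{equation}
For the parabola, more precisely,
\begin{equation}\label{twoterm}
\Eb(X)=\frac{JC\e^2}{2}\left[\frac\kappa2\sum_{n\ge1}\frac{1}{n(\cosh^2X+\sinh^2\e n)}
+G_\kappa\sech^2X+O(\e^{1/4})\right],
\end{equation}
where $G_\kappa=\sum_iD_{0i}+2\sum_{n\ge1}\big(\sum_iD_{ni}-\frac{\kappa}{4n}\big)$ is finite.
\end{theorem}

Thus trapping is excluded outside a vanishing window around $E_c$. The critical energy and velocity of the parabola are
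\begin{equation}\label{Ec}
E_c=\tfrac14JC\kappa\,\e^2\,[\log(1/\e)+O(1)],\qquad
v_c^2=\tfrac14JC\kappa\,\e\,[\log(1/\e)+O(1)].
\end{equation}
For two fixed curvatures, $E_c(\kappa_2)/E_c(\kappa_1)\to\kappa_2/\kappa_1$. This gives the growth with curvature observed in \cite{CPAR}, together with its rate.

Theorem \ref{threshold} rests on a law of motion valid for any small linear perturbation, local or not. From here on, a dot on $X$, $P$ or $\theta$ means $d/dT$.

\begin{theorem}\label{newton}
In (\ref{scaled}), let $W$ be any real symmetric operator with $\|W\|\le\eta$. Let $\eta$ be sufficiently small and $\e\le\eta^2$. Put $U(X)=\langle IQ_X,WIQ_X\rangle$. If $\|\Psi(0)-Q_{X_0}\|_1\le R\sqrt\eta$, then for $0\le T\le\eta/\e$ there are $C^1$ functions $X,P,\theta$ with
\[
\|\Psi-e^{i\theta}Q_X\|_1+|P|\lesssim\sqrt\eta,\qquad
\dot X=P+O(\eta),\qquad \dot P=-U'(X)+O(\eta^{5/4}).
\]
Moreover, $X(0)=X_0+O(\sqrt\eta)$ and $P(0)=\mathcal P(\Psi(0))+O(\eta)$.
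\end{theorem}

For a point impurity in the NLS equation, the error bounds of \cite{HZ} are sharper than these. Theorem \ref{newton} instead covers the lattice, an open set of initial data, and times of at least $1/\eta$.

The smallness of $b$ in Theorem \ref{threshold} cannot be dropped.

\begin{theorem}\label{split}
Fix a shape of kind (a) or (b), any $b>0$, and $\psi_0\in H^1$. Let $\e\to0$ with $J=Cb\e/\Gamma$ and $\Psi(0)=I\psi_0$. Then $e^{i\tau}\Psi$ converges in $L^2$, uniformly for bounded $T$, to the solution of
\begin{equation}\label{nlsd}
i\psi_T=-\psi''+b\,\delta(x)\psi-2|\psi|^2\psi,\qquad \psi(0)=\psi_0 .
\end{equation}
In particular, take $\psi_0=e^{ikx}Q_{X_0}$ with $X_0=-k^{1/10}$. The fraction of the energy on the sites $n>0$ at $T=1$ has a limit as $\e\to0$. As $k\to\infty$ with $b/k$ fixed, this limit is
\begin{equation}\label{frac}
\frac{4k^2}{4k^2+b^2}+O(k^{-7/20}).
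\end{equation}
\end{theorem}

\subsection{The potential barrier}

\begin{lemma}\label{geometry}
For both kinds of shape, $\|W_0\|\lesssim b\,\e\log(1/\e)$ and $\|W-b\delta\|=o(b)$ as $\e\to0$. Here $\delta$ denotes the form $\bar\varphi(0)\chi(0)$. For the parabola and $\|\varphi\|_1,\|\chi\|_1\le1$,
\begin{equation}\label{form}
\sum_{n,i}D_{ni}\bar\varphi_n\chi_i
=\frac\kappa4\sum_{n\ne0}\frac{\bar\varphi_n\chi_{-n}}{|n|}
+G_\kappa\bar\varphi_0\chi_0+O(\e^{1/4}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\|\varphi\|_1,\|\chi\|_1\le1$. Then $|\varphi_n|\le1$ and $|\varphi_n-\varphi_i|\lesssim\min(1,\sqrt{\e|n-i|})$, and likewise for $\chi$. The straight part obeys
\[
|\langle\varphi,W_0\varphi\rangle|
=\frac{J}{C\e^2}\sum_{m\ge1}\frac{\|\varphi(\cdot+\e m)-\varphi\|_0^2}{m^3}
\le\frac{J}{C\e^2}\sum_{m\ge1}\frac{\min(\e^2m^2,4)}{m^3}
\lesssim J\log\frac1\e .
\]
This is the first claim, since $J\lesssim b\e$. The rest of $\langle\varphi,W\chi\rangle$ is $(b/\Gamma)\sum D_{ni}\bar\varphi_n\chi_i$. In case (a), dominated convergence gives the second claim.

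Now consider the parabola, with $\vec r_{\pm n}=(\pm x_n,y_n)$. For $j\ge0$, the bond from $\vec r_j$ to $\vec r_{j+1}$ makes an angle $\vartheta_j<\pi/2$ with the $y$ axis, and
\[
\tan\vartheta_j=\frac{2}{\kappa(x_j+x_{j+1})}.
\]
These angles decrease, so $\cos\vartheta_0\le y_{j+1}-y_j\le1$. Hence $y_n\asymp n$, $x_n\asymp\sqrt n$ and $\vartheta_j\lesssim(j+1)^{-1/2}$. It follows that
\begin{equation}\label{angles}
y_{j+1}-y_j=1-O\big((j+1)^{-1}\big),\qquad
\vartheta_j-\vartheta_{j+1}\lesssim(j+1)^{-3/2}.
\end{equation}

\emph{Pairs on one arm.} Let $n\ge0$ and $m\ge1$. Projecting on the $n$th bond gives $|\vec r_{n+m}-\vec r_n|\ge m\cos(\vartheta_n-\vartheta_{n+m-1})$. Therefore
\[
D_{n,n+m}\lesssim m^{-3}\min\big(1,m^2(n+1)^{-3}\big)\le m^{-5/3}(n+1)^{-2}.
\]
So $\sum D_{n,n+m}\sqrt{n+m}<\infty$. In these terms we may replace $\bar\varphi_n\chi_i$ by $\bar\varphi_0\chi_0$, with total error $O(\sqrt\e)$.

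\emph{Pairs on opposite arms.} For $n,m\ge1$ we have $D_{n,-m}=d_{nm}^{-3}-(n+m)^{-3}$, where
\[
d_{nm}^2=(x_n+x_m)^2+(y_n-y_m)^2\asymp n+m+(n-m)^2 .
\]
The terms $(n+m)^{-3}$ allow the same replacement, because $\sum(n+m)^{-5/2}<\infty$.

For $|m-n|\le n^{3/4}$, (\ref{angles}) gives $d_{nm}^2=[8n/\kappa+(n-m)^2](1+O(n^{-1/4}))$. The other values of $m$ contribute $O(n^{-3/2})$ to $\sum_md_{nm}^{-3}$. Comparison with integrals yields
\begin{equation}\label{row}
\sum_md_{nm}^{-3}=\frac{\kappa}{4n}+O(n^{-5/4}),\qquad
\sum_md_{nm}^{-3}|n-m|^{1/2}\lesssim n^{-3/4}.
\end{equation}
By the second estimate, replacing $\chi_{-m}$ by $\chi_{-n}$ costs at most a constant times
\[
\sqrt\e\sum_{n\ge1}n^{-3/4}|\varphi_n|\lesssim\e^{1/4}.
\]
Here we used $|\varphi_n|\le1$ for $n\le1/\e$, and Cauchy--Schwarz with $\e\sum|\varphi_n|^2\le1$ for the remaining $n$. In the $O(n^{-5/4})$ terms of (\ref{row}), replacing $\bar\varphi_n\chi_{-n}$ by $\bar\varphi_0\chi_0$ costs $\sum n^{-5/4}\min(1,\sqrt{\e n})\lesssim\e^{1/4}$. The mirror pairs are treated in the same way. The collected coefficient of $\bar\varphi_0\chi_0$ is $G_\kappa$, which proves (\ref{form}).

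Finally, splitting the sum on the right of (\ref{form}) at $|n|=1/\e$ shows that it equals $2\log(1/\e)\,\bar\varphi_0\chi_0+O(1)$. This gives the second claim in case (b).
\end{proof}

Apply the lemma to $IQ_X$ and its $X$ derivatives. This proves (\ref{sech}), including uniform convergence of the first two derivatives. Formula (\ref{twoterm}) follows from (\ref{form}) and the identity $\cosh(x-X)\cosh(x+X)=\cosh^2X+\sinh^2x$.

\subsection{Reduction of the lattice equations}

We use a Birkhoff normal form, as in \cite{BCP}, but build it on the linear operator of the bent chain and estimate it in $H^1$. Let $[\omega_-,\omega_+]$ be the smallest interval containing $1$ and the spectrum of $\Omega$. We need
\begin{equation}\label{hyp}
\langle\varphi,(1+\cL)\varphi\rangle\asymp\|\varphi\|_1^2,\qquad 2\omega_--\omega_+\gtrsim1 .
\end{equation}
The symbol of $-\Delta_\e$ lies between $4\xi^2/\pi^2$ and $\min(\xi^2,4/\e^2)$, and $\sqrt{1+4C}<2$. So (\ref{hyp}) holds when $\|W\|$ is small. It also holds in the setting of Theorem \ref{split}, by Lemma \ref{geometry} and the bound $0\le|\varphi(0)|^2\le\e^{-1}\|\varphi\|_0^2$.

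Gradients below are taken with respect to $\Re\langle\cdot,\cdot\rangle$.

\begin{lemma}\label{normal}
Assume (\ref{hyp}). On any fixed ball of $(\cH,\|\cdot\|_1)$, for small $\e$, there is a change of variables
\begin{equation}\label{change}
\psi=e^{i\tau}\big(\Omega^{1/2}\Re\Psi+i\Omega^{-1/2}\Im\Psi\big)+O_1(\e)
=e^{i\tau}\Psi+O_0(\e)
\end{equation}
that turns (\ref{scaled}) into
\begin{equation}\label{nf}
i\psi_T=A\psi+\nabla Z(\psi)+O_1(\e),\qquad
A=\frac{2(\Omega-1)}{c\e^2}=\frac{2\cL}{1+\Omega}.
\end{equation}
The function $Z$ is quartic and phase invariant, with $\nabla Z=O_1(1)$ and
\begin{equation}\label{cubic}
\nabla Z=-2|\psi|^2\psi+O_0(\e).
\end{equation}
The quantities $N=\|\psi\|_0^2$ and $\mathcal E=\langle\psi,A\psi\rangle+2Z$ satisfy
\begin{equation}\label{cons}
|N_T|+|\mathcal E_T|\lesssim\e,\qquad
\mathcal E=\langle\psi,A\psi\rangle-\int|\psi|^4+O(\e).
\end{equation}
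\end{lemma}

\begin{proof}
By (\ref{hyp}), any function $F$ of $\Omega$ satisfies $\|F(\Omega)\varphi\|_1\lesssim\sup_{[\omega_-,\omega_+]}|F|\,\|\varphi\|_1$. Also $|\cL|\le\cL+2$ and $|\Omega-1|^2\lesssim\e^2|\cL|$, so
\begin{equation}\label{Om}
\|(\Omega-1)\varphi\|_0\lesssim\e\|\varphi\|_1 .
\end{equation}

Put $z=\Omega^{1/2}\Re\Psi+i\Omega^{-1/2}\Im\Psi$ and $q=\Omega^{-1/2}\Re z$. Then $iz_\tau=\nabla h$, where $h=h_2+\e h_3+\e^2h_4+\e^3h_5$ and
\[
h_2=\tfrac12\langle z,\Omega z\rangle,\qquad
h_3=-\frac{\alpha a}{3}\,\e\sum_nq_n^3,\qquad
h_4=-\frac{\beta a^2}{4}\,\e\sum_nq_n^4 .
\]
The function $h_5$ collects the higher orders.

Call a function \emph{regular} if its gradient is a smooth map from $H^1$ balls into $H^1$, with bounds uniform in $\e$. All the $h_j$ are regular, by the algebra property. The bracket $\{F,G\}=\Re\langle\nabla F,-i\nabla G\rangle$ preserves regularity. So does composition with the short-time flow of a regular Hamiltonian.

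Let $F(z,\dots,z,\bar z,\dots,\bar z)$ be a regular term with $p$ factors $z$ and $p'$ factors $\bar z$, where $p>p'$ and $p+p'\in\{3,4\}$. Put
\[
F_s=F(e^{-s\Omega}z,\dots,e^{-s\Omega}z,e^{s\Omega}\bar z,\dots,e^{s\Omega}\bar z),\qquad
\chi=i\int_0^\infty F_s\,ds .
\]
Since $p\omega_--p'\omega_+\ge2\omega_--\omega_+$, the integral converges exponentially and $\chi$ is regular. From $\{F_s,h_2\}=i\partial_sF_s$ we obtain $\{h_2,\chi\}=-F$. Terms with $p<p'$ are handled by conjugation.

We can therefore find real regular polynomials $\chi_3,\chi_4$ with
\[
\{h_2,\chi_3\}=-h_3,\qquad
\{h_2,\chi_4\}=Z_4-h_4-\tfrac12\{h_3,\chi_3\},
\]
where $Z_4$ is the part of $h_4+\frac12\{h_3,\chi_3\}$ with $p=p'=2$. Let $\Phi$ be the composition of the time-one flows of $\e\chi_3$ and $\e^2\chi_4$. Then $\Phi=\mathrm{id}+O_1(\e)$. By Taylor's formula, $h\circ\Phi=h_2+\e^2Z_4+\e^3h_*$ with $h_*$ regular. Setting $\psi=e^{i\tau}\Phi^{-1}(z)$ and $Z=2Z_4/c$ gives (\ref{nf}). Estimate (\ref{Om}) gives the second form of (\ref{change}).

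The gradient $\nabla Z_4$ is a finite sum of exponentially convergent integrals of expressions built from sitewise products, $\Omega^{-1/2}$ and $e^{\pm s\Omega}$. Replace $\Omega$ by $1$ in one factor at a time. By (\ref{Om}), each replacement creates an error $O_0(\e)$, with at most an extra factor $s$ in the integrand. The operations that follow are bounded on $L^2$, since the other factors are bounded in $L^\infty$.

With $\Omega=1$, the construction is the normal form of uncoupled oscillators. By (\ref{gamma}), its gradient is $-\gamma a^2|z_n|^2z_n=-c|z_n|^2z_n$ at each site. Together with (\ref{interp}), this proves (\ref{cubic}).

Without its remainder, (\ref{nf}) conserves $N$ and $\mathcal E$. The remainder changes them at rate $O(\e)$, because $|\langle A\psi,\varphi\rangle|\lesssim\|\psi\|_1\|\varphi\|_1$. The last formula in (\ref{cons}) follows from $4Z=\Re\langle\psi,\nabla Z\rangle$.
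\end{proof}

\subsection{Proof of Theorem \ref{newton}}

We combine orbital stability with a balance of momentum, following the idea of \cite{BJ}, and define the centre by modulation, as in \cite{W,FGJS}. The force exerted by a rough $W$ on the full momentum is not controlled in $H^1$, so we cut off its high wave numbers.

\emph{Step 1: the linear part.} Let $\Omega_0,A_0$ be the operators for $W=0$. Since
\[
\Omega(\Omega-\Omega_0)+(\Omega-\Omega_0)\Omega_0=c\e^2W,
\]
we have
\[
A=A_0+\widetilde W,\qquad
\widetilde W=2\int_0^\infty e^{-s\Omega}We^{-s\Omega_0}\,ds,\qquad
\|\widetilde W\|\lesssim\eta .
\]
Bernstein's inequality gives, for $\varphi\in\cH$,
\begin{equation}\label{smooth}
\|(\Omega-1)\varphi\|_1\lesssim\e^2\|\cL\varphi\|_1
\lesssim\e\|\varphi\|_2+\|W\varphi\|_{-1}\lesssim\eta\|\varphi\|_2 .
\end{equation}
The same holds for $\Omega_0$. Replacing both exponentials by $e^{-s}$, we find
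\begin{equation}\label{WW}
|\langle\varphi,(\widetilde W-W)\chi\rangle|\lesssim\eta^2\|\varphi\|_2\|\chi\|_2 .
\end{equation}
By (\ref{change}) and (\ref{smooth}), $\Psi$ lies within $O_1(\sqrt\eta)$ of $e^{i\theta}Q_X$ if and only if $e^{-i\tau}\psi$ does. Also $\mathcal P(\psi)=\mathcal P(\Psi)+O(\e)$. It is therefore enough to prove the theorem for $\psi$.

The symbol of $A_0$ is
\[
a_0(\xi)=\frac{2}{c\e^2}\Big(\sqrt{1+4c\sin^2(\e\xi/2)}-1\Big).
\]
On $|\xi|\le\pi/\e$ it satisfies $a_0\asymp\xi^2$ and $a_0=\xi^2(1+O(\e^2\xi^2))$.

\emph{Step 2: stability.} By the implicit function theorem, any $\varphi$ close enough in $H^1$ to the set $\{e^{i\theta}Q_X\}$ can be written as
\begin{equation}\label{mod}
\varphi=e^{i\theta}(Q+w)(x-X),\qquad w=w_1+iw_2,\qquad
\langle xQ,w_1\rangle=\langle Q,w_2\rangle=0 .
\end{equation}
Here $X,\theta$ depend smoothly on $\varphi$, and $\|w\|_1$ is comparable to the distance to that set.

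The function $Q$ is a critical point of $\mathcal S(\varphi)=\int(|\varphi'|^2+|\varphi|^2-|\varphi|^4)$. The quadratic part of $\mathcal S$ at $Q$ is $\langle w_1,L_+w_1\rangle+\langle w_2,L_-w_2\rangle$, where
\[
L_+=-\partial_x^2+1-6Q^2,\qquad L_-=-\partial_x^2+1-2Q^2 .
\]
This form is $\gtrsim\|w\|_1^2$ if $w_1\perp Q,xQ$ and $w_2\perp Q$ \cite{W}. Since $2\langle Q,w_1\rangle=\|\varphi\|_0^2-2-\|w\|_0^2$, there are constants $k_1,k_2$ such that, for small $w$,
\begin{equation}\label{coer}
\|w\|_1^2\le k_1[\mathcal S(\varphi)-\mathcal S(Q)]+k_2(\|\varphi\|_0^2-2)^2 .
\end{equation}

We apply this to $\varphi=B\psi$, where $B$ is the Fourier multiplier $\sqrt{a_0(\xi)}/|\xi|$. Both $B$ and $B^{-1}$ are uniformly bounded on $\cH$, and
\[
\|\varphi'\|_0^2=\langle\psi,A_0\psi\rangle,\qquad
\varphi=\psi+O_0(\e),\qquad
B^{\pm1}IQ_X=Q_X+O_1(\e).
\]
As long as $\psi$ stays in a fixed ball, it follows that
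\[
\mathcal S(\varphi)=\mathcal E+N+O(\eta),\qquad \|\varphi\|_0^2=N+O(\e).
\]
Initially $\mathcal S(\varphi)-\mathcal S(Q)=O(\eta)$ and $N-2=O(\sqrt\eta)$. By (\ref{cons}), both estimates persist for $T\le\eta/\e$. So (\ref{coer}) and a continuity argument keep $\varphi$, and hence $\psi$, within $O_1(\sqrt\eta)$ of the set $\{e^{i\theta}Q_X\}$.

From now on $X,\theta,w$ denote the decomposition (\ref{mod}) of $\psi$ itself. Thus $\|w\|_1\lesssim\sqrt\eta$ and $X(0)=X_0+O(\sqrt\eta)$.

\emph{Step 3: the velocity.} By Lemma \ref{normal} and Step 1,
\[
i\psi_T=-\psi''-2|\psi|^2\psi+O_{-2}(\eta).
\]
Inserting (\ref{mod}) gives
\[
w_T=\dot X(Q+w)'-i(\dot\theta-1)(Q+w)+L_-w_2-iL_+w_1+O_{-2}(\eta).
\]
Pair the real part with $xQ$ and the imaginary part with $Q$. The left side vanishes in both cases. We have $\langle xQ,Q'\rangle=-1$, $\langle Q,Q\rangle=2$ and $L_-(xQ)=-2Q'$. The two equations give first $|\dot X|+|\dot\theta-1|\lesssim\sqrt\eta$, and then
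\[
\dot X=-2\langle Q',w_2\rangle+O(\eta)=\mathcal P(\psi)+O(\eta).
\]

\emph{Step 4: the force.} Let $\Pi$ project on $|\xi|\le\Lambda=\eta^{-1/4}$, let $\Pi^\perp=1-\Pi$, and define $P=\mathcal P(\Pi\psi)$. Since $Q$ is smooth,
\[
\|\Pi^\perp\psi\|_1+\|\Pi^\perp(|\psi|^2\psi)\|_1\lesssim\sqrt\eta+\Lambda^{-2}\lesssim\sqrt\eta .
\]
Hence $P=\mathcal P(\psi)+O(\eta)=O(\sqrt\eta)$. This proves the claims about $\dot X$ and $P(0)$. By (\ref{nf}) and (\ref{cubic}),
\[
\dot P=2\Re\langle\Pi\psi',\,A_0\psi-2|\psi|^2\psi+\widetilde W\psi\rangle+O(\e).
\]
The first term vanishes because $A_0$ is a real Fourier multiplier. For the second, $\Re\langle\psi',|\psi|^2\psi\rangle=0$ implies
\[
|\Re\langle\Pi\psi',|\psi|^2\psi\rangle|
\le\|\Pi^\perp\psi'\|_0\,\|\Pi^\perp(|\psi|^2\psi)\|_0\lesssim\eta/\Lambda .
\]
For the third, use $\Pi\psi'=e^{i\theta}IQ_X'+O_1(\Lambda\sqrt\eta)$, $\psi=e^{i\theta}IQ_X+O_1(\sqrt\eta)$ and (\ref{WW}):
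\[
2\Re\langle\Pi\psi',\widetilde W\psi\rangle
=2\langle IQ_X',WIQ_X\rangle+O(\Lambda\eta^{3/2})
=-U'(X)+O(\Lambda\eta^{3/2}).
\]
Both errors are $O(\eta^{5/4})$. \qed

\subsection{Proof of Theorem \ref{threshold}}

Formulas (\ref{sech}) and (\ref{twoterm}) were proved above. By Lemma \ref{geometry}, Theorem \ref{newton} applies with $\eta$ a fixed multiple of $b$, on a time interval longer than $b^{-5/8}$. Put
\[
\Upsilon=\frac{2\Eb}{C^2\e^3b},\qquad s=\sqrt b\,T,\qquad p=\frac{P}{\sqrt b}.
\]
By (\ref{W}) and Lemma \ref{geometry}, $U'/b=\Upsilon'+O(\e\log(1/\e))$. Hence
\[
\frac{dX}{ds}=p+O(b^{1/4}),\qquad
\frac{dp}{ds}=-\Upsilon'(X)+O(b^{1/4}),\qquad |p|\lesssim1 .
\]
We know that $\Upsilon\to\sech^2$ uniformly, with two derivatives. So $\Upsilon$ has a unique, nondegenerate global maximum at a point $X_*=o(1)$, with $\Upsilon(X_*)\to1$.

Let $e=\frac12p^2+\Upsilon(X)$. Then $de/ds=O(b^{1/4})$, and therefore
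\[
e=\Upsilon(X_*)\,E/E_c+O(b^{1/8})\qquad\text{for }0\le s\le b^{-1/8}.
\]
Since $v=C\e\dot X/(2\omega_0)$ and $\omega_0=1+O(\e)$, this proves (\ref{energy}). Put $d=b^{1/9}$, so that $d\gg b^{1/8}$.

In case (i), $p^2\gtrsim d$ throughout. Thus $p$ stays positive and $dX/ds\gtrsim\sqrt d$. The point $Y$ is reached at a time $s\lesssim Y/\sqrt d=b^{-17/144}\ll b^{-1/8}$.

In case (ii), $\Upsilon(X_*)-\Upsilon(X)\gtrsim d$ throughout, so $X_*-X\gtrsim\sqrt d$. Also $e\ge1/(3R^2)$. Choose $Y_1>1$, depending only on $R$, such that $\Upsilon\le1/(6R^2)$ for $X\le-Y_1$. In that region $|p|\gtrsim1$. On $[-Y_1,X_*]$ we have $\Upsilon'(X)\gtrsim X_*-X$, so $-dp/ds\gtrsim\sqrt d$ while the breather is there.

The breather thus enters this interval within a time $O(Y)$, unless it starts in it. Because $p$ is bounded, it leaves within a time $O(d^{-1/2})$, necessarily through $-Y_1$ and with $p<0$. It then reaches $-Y$ in a further time $O(Y)$. The total is again much smaller than $b^{-1/8}$. \qed

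\subsection{Proof of Theorem \ref{split}}

By (\ref{hyp}), $\langle\psi,(2+A)\psi\rangle\asymp\|\psi\|_1^2$. Combine this with (\ref{cons}) and $\int|\psi|^4\le\|\psi\|_0^3\|\psi\|_1$. A continuity argument then keeps $\psi$ in a fixed $H^1$ ball for bounded $T$ and small $\e$, so Lemma \ref{normal} applies.

Let $H_b=-\partial_x^2+b\delta$, and let $\Pi_\e$ be the orthogonal projection on $\cH$. For $g\in L^2$, the functions $\varphi_\e=(\cL-i)^{-1}\Pi_\e g$ are bounded in $H^1$. Testing against band-limited functions and using Lemma \ref{geometry}, we see that every weak limit equals $(H_b-i)^{-1}g$. Since $\|\varphi_\e\|_0^2=\Im\langle g,\varphi_\e\rangle$, the norms converge too. So $\cL$, extended by zero outside $\cH$, tends to $H_b$ in the strong resolvent sense.

The operator $A$ is a function of $\cL$, and that function tends to the identity uniformly on bounded sets. Hence $e^{-iTA}\Pi_\e\to e^{-iTH_b}$ strongly, uniformly for bounded $T$ \cite[\S VIII.7]{RS}.

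Equation (\ref{nlsd}) has a global solution $\psi_\infty$, continuous in $H^1$ \cite{GHW}. Subtract the Duhamel formulas for (\ref{nf}) and (\ref{nlsd}). Both solutions are bounded in $L^\infty$, and $|\psi_\infty|^2\psi_\infty$ ranges over a compact subset of $L^2$. Therefore
\[
\|\psi(T)-\psi_\infty(T)\|_0\lesssim o(1)+\int_0^T\|\psi-\psi_\infty\|_0\,dT' .
\]
Gronwall's inequality and (\ref{change}) give the convergence.

The energy on the sites $n>0$ is $\frac12a^2\e\,[\int_0^\infty|\Psi|^2dx+o(1)]$, and the total energy is $a^2\e[1+o(1)]$. So the fraction tends to $\frac12\int_0^\infty|\psi_\infty|^2dx$.

Theorem 1 of \cite{HMZ} treats $i\psi_t+\frac12\psi''-q\delta\psi+|\psi|^2\psi=0$ with data $e^{ikx}Q_{X_0}$. It states that, for $2/3<\nu<1$, $X_0\le-k^{1-\nu}$ and fixed $q/k>0$,
\[
\frac12\int_0^\infty|\psi|^2dx=\frac{k^2}{k^2+q^2}+O(k^{1-3\nu/2})\qquad(k\to\infty),
\]
uniformly for $|X_0|/k+k^{-\nu}\le t\le(1-\nu)\log k$. Taking $t=2T$, $q=b/2$ and $\nu=9/10$ gives (\ref{frac}). \qed

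\subsection{The effective mass of a kicked breather}

In \cite{CPAR}, a static breather is launched by a velocity kick of norm $\lambda$. The energy is recorded as $\lambda^2/2$, and the mass $m^*$ is defined by $m^*v_0^2=\lambda^2$. Our results can be put in these terms.

Take $u(0)=a\e[Q_{X_0}+O_1(\sqrt b)]$ and $\dot u_n(0)=\lambda\sqrt\e\,g(\e n-X_0)$, with $\lambda^2\asymp\e b$. Here $g$ is a fixed real Schwartz function with $\|g\|_0=1$ and $\sigma=-\langle g,Q'\rangle>0$. These data satisfy the hypotheses of Theorem \ref{threshold}, with $P_0=2\sigma\lambda/(a\sqrt\e)+O(b)$. Up to factors $1+o(1)$,
\[
v_0=\sigma\lambda\sqrt{C\e/2},\qquad
m^*=\frac{2}{C\e\sigma^2},\qquad
\tfrac12Mv_0^2=C\e^2\sigma^2\,\frac{\lambda^2}{2}.
\]
So $v_0$ is proportional to $\lambda$, as observed in \cite{CAT}. However, $m^*$ depends on the shape of the kick, and only a fraction $C\e^2\sigma^2$ of $\lambda^2/2$ is translational energy. For a launch from $X_0=-Y$, the critical kick is
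\begin{equation}\label{kick}
\frac{\lambda_c^2}{2}=\frac{J\Gamma}{2\sigma^2}\,[1+o(1)].
\end{equation}
A kick along the translation mode, $g\propto-Q'$, has $\sigma^2=2/3$. On the parabola, (\ref{kick}) is then $\frac38J\kappa\log(1/\e)$ to leading order.

\section{Conclusions}

For small-amplitude breathers and weak bends, the barrier picture of \cite{CPAR} follows from the lattice equations. The breather has mass $2\e$, moves in the potential (\ref{barrier}), and is transmitted or reflected according to whether its energy lies above or below $E_c$. All summable bends give the same $\sech^2$ profile. The parabola has an additional logarithm because its arms separate only like $\sqrt n$: by (\ref{row}), the opposite arm acts on the $n$th base pair with total strength $J\kappa/(4n)$.

The picture is governed by $b=J\Gamma/(C\e)$. When $b$ is large, the same bend can divide a fast breather instead of reflecting or transmitting it whole.

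These results are asymptotic and hold on long but finite time intervals. We have not computed $b_0$, and the range $b<\sqrt\e$ is not covered by the threshold theorem. The simulations of \cite{CPAR} use the breather frequency $0.8$, for which $\e$ is of order one, so our formulas are not claimed to reproduce their numerical values. A proof for such strongly discrete breathers remains open.

\begin{thebibliography}{99}
\bibitem{MA} R.S. MacKay, S. Aubry, Nonlinearity 7 (1994) 1623.
\bibitem{CAT} D. Chen, S. Aubry, G.P. Tsironis, Phys. Rev. Lett. 77 (1996) 4776.
\bibitem{PB} M. Peyrard, A.R. Bishop, Phys. Rev. Lett. 62 (1989) 2755.
\bibitem{CPAR} J. Cuevas, F. Palmero, J.F.R. Archilla, F.R. Romero, Phys. Lett. A 299 (2002) 221; arXiv:nlin/0202007.
\bibitem{real} J. Cuevas et al., Moving breathers in bent DNA with realistic parameters, arXiv:nlin/0404029.
\bibitem{Larsen} P.V. Larsen, P.L. Christiansen, O. Bang, J.F.R. Archilla, Yu.B. Gaididei, Phys. Rev. E 69 (2004) 026603.
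\bibitem{CK} J. Cuevas, P.G. Kevrekidis, Phys. Rev. E 69 (2004) 056609.
\bibitem{BCP} D. Bambusi, A. Carati, A. Ponno, Discrete Contin. Dyn. Syst. B 2 (2002) 109.
\bibitem{GM} J. Giannoulis, A. Mielke, Nonlinearity 17 (2004) 551.
\bibitem{BJ} J.C. Bronski, R.L. Jerrard, Math. Res. Lett. 7 (2000) 329.
\bibitem{FGJS} J. Fr\"ohlich, S. Gustafson, B.L.G. Jonsson, I.M. Sigal, Commun. Math. Phys. 250 (2004) 613.
\bibitem{BM} D. Bambusi, A. Maspero, Freezing of energy of a soliton in an external potential, arXiv:1503.08608.
\bibitem{CM} X.D. Cao, B.A. Malomed, Phys. Lett. A 206 (1995) 177.
\bibitem{FPM} K. Forinash, M. Peyrard, B.A. Malomed, Phys. Rev. E 49 (1994) 3400.
\bibitem{HZ} J. Holmer, M. Zworski, J. Mod. Dyn. 1 (2007) 689; arXiv:math/0702465.
\bibitem{HMZ} J. Holmer, J. Marzuola, M. Zworski, Commun. Math. Phys. 274 (2007) 187; arXiv:math/0602187.
\bibitem{LL} L.D. Landau, E.M. Lifshitz, \emph{Mechanics}, 3rd ed., Pergamon, 1976.
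\bibitem{W} M.I. Weinstein, SIAM J. Math. Anal. 16 (1985) 472; Commun. Pure Appl. Math. 39 (1986) 51.
\bibitem{RS} M. Reed, B. Simon, \emph{Methods of Modern Mathematical Physics I}, Academic Press, 1980.
\bibitem{GHW} R.H. Goodman, P.J. Holmes, M.I. Weinstein, Physica D 192 (2004) 215.
\end{thebibliography}

\end{document}
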